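# Team-Fictitious Play: exact limits, finite-time bounds, and a sharp cooling threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donmez, Arslantas and Sayin proved that Team-Fictitious Play (Team-FP) has asymptotic team-Nash gap at most $\tau\log|A|$ in zero-sum potential team games. We prove that the beliefs converge, identify their limit, and obtain the optimal mean-square rate and the optimal replacement for $\log|A|$. We also give explicit finite-time bounds. With a decreasing temperature, both Team-FP and its independent version converge almost surely to an exact team-Nash equilibrium. Our cooling threshold and the resulting rate are optimal in the worst case.

## 1. Setting and previous results

**Games.** There are $T\ge2$ teams. Team $m$ has $n_m$ agents and a joint action set $A^m$, the product of its members' finite action sets. Put $N_m=|A^m|$, $n=\max_m n_m$, $N=\max_m N_m$ and $A=\prod_mA^m$.

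In a *zero-sum potential team game* (ZSPTG), team $m$ has a potential $\phi^m(a)=\sum_{\ell\ne m}\phi^{m\ell}(a^m,a^\ell)$, and $\sum_m\phi^m=0$. A unilateral deviation by a member of team $m$ changes that member's payoff and $\phi^m$ by the same amount. Fix $B>0$ with $|\phi^m|\le B$ for all $m$.

Let $\Pi=\prod_m\Delta(A^m)$, and identify pure profiles with vertices of $\Pi$. Define a linear map $G$ by
$$(G\pi)^m(a)=\sum_{\ell\neq m}\sum_b\phi^{m\ell}(a,b)\pi^\ell(b).$$
On $\Pi$ this equals $\phi^m(a,\pi^{-m})$, so $\|G\pi\|_\infty\le B$ and $\langle\pi,G\pi\rangle=0$. Applying the last identity to $(x+y)/2$ gives
$$\langle x,Gy\rangle=-\langle y,Gx\rangle\qquad(x,y\in\Pi).\tag{1}$$
The team-Nash gap is therefore
$$\mathrm{TNG}(\pi)=\sum_m\Big[\max_a\phi^m(a,\pi^{-m})-\phi^m(\pi)\Big]=\max_{x\in\Pi}\langle x,G\pi\rangle .$$
A *team-Nash equilibrium* (TNE) is a zero of this function.

**Dynamics.** Start from arbitrary $\pi_0$ and $a_{-1}$. At stage $k$ some agents revise and the others repeat their actions. A revising agent $i$ of team $m$ picks action $b$ with probability proportional to
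$$\exp\big(\phi^m(b,a_{k-1}^{-i},\pi_k^{-m})/\tau_k\big),$$
where $a_{k-1}^{-i}$ lists its teammates' last actions. The agent can compute this distribution from its own payoff.

- In **Team-FP**, one uniformly chosen agent of each team revises.
- In **Independent Team-FP**, each agent revises with probability $\delta_k\in(0,1)$.

All randomizations are independent given the past. Beliefs follow $\pi_{k+1}=\pi_k+\alpha_k(a_k-\pi_k)$ with $\alpha_k\in(0,1]$. Unless stated otherwise, $\alpha_k$, $\tau_k>0$ and $\delta_k$ are deterministic and nonincreasing.

**Best previous result.** Donmez, Arslantas and Sayin (NeurIPS 2024, Theorem 4.2; "DAS") take $\tau$ and $\delta$ constant. They assume $\sum\alpha_k=\infty$, $\sum\alpha_k^2<\infty$, $\alpha_k/\alpha_{k+1}\to1$ and $\alpha_k-\alpha_{k+1}\ge\alpha_k\alpha_{k+1}$. For Team-FP they prove
$$\limsup_k\mathrm{TNG}(\pi_k)\le\tau\log|A|\quad\text{a.s.}$$
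For Independent Team-FP there is an additional term that vanishes as $\delta\to0$. They do not prove that the beliefs converge, and they leave rates and exact convergence open.

More is known in two special cases.

- **One agent per team.** This is smooth fictitious play. Hofbauer and Sandholm (2002) proved convergence in two-player zero-sum games, and Benaïm and Faure (2013) treated vanishing smoothing. For zero-sum polymatrix games, see Park, Zhang and Ozdaglar (2023), and the finite-sample bounds for related dynamics of Faizal, Ozdaglar and Wainwright (2024). Here responses are computed directly, without an inner Markov chain.
- **One team with a fixed potential.** This is log-linear learning (Blume 1993; Marden and Shamma 2012) or simulated annealing (Hajek 1988; Holley and Stroock 1988; Gantert 1990). Sharp cooling thresholds are known, but the landscape does not react to the chain.

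I know of no later result that strengthens the DAS theorem for general ZSPTGs. This account is from memory, without a literature search.

## 2. New results

Let $\sigma$ be the softmax map, applied team by team, and put $\mathrm{br}_\tau(\pi)=\sigma(G\pi/\tau)$. Entropy $H$ and relative entropy $\mathrm{KL}$ are summed over teams. The norm $\|\cdot\|$ is Euclidean. Define
$$H_\infty(x)=-\sum_m\log\max_a x^m(a),\qquad D(x)=H(x)-H_\infty(x).$$
Let $\pi^\tau$ be the fixed point of $\mathrm{br}_\tau$, and let $\pi^\circ$ be the TNE of maximum entropy. Both exist and are unique by Lemma 5. Let $W$ be the Lambert function, so that $W(s)e^{W(s)}=s$.

### The original algorithm

**Theorem 1.** Let $\tau$ and $\delta$ be constant, and suppose $\sum\alpha_k=\infty$ and $\sum\alpha_k^2<\infty$. Below, $C$ depends only on the game and $\tau$.

**(a)** Under Team-FP, $\pi_k\to\pi^\tau$ almost surely, and the law of $a_k$ converges to $\bigotimes_m(\pi^\tau)^m$. Almost surely,
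$$\lim_k\mathrm{TNG}(\pi_k)=\tau D(\pi^\tau)\le\tau\sum_mW\Big(\frac{N_m-1}{e}\Big).$$
For every $\tau$ and all action sets, some ZSPTG attains equality.

**(b)** Under Independent Team-FP, almost surely
$$\limsup_k\|\pi_k-\pi^\tau\|\le C\delta,\qquad \limsup_k\mathrm{TNG}(\pi_k)\le\tau D(\pi^\tau)+C\delta .$$

**(c)** Let $\alpha_k=1/(k+1)$. Under Team-FP, $\mathbb E\|\pi_k-\pi^\tau\|^2\le C/k$, and this order cannot be improved in general. Under Independent Team-FP the bound is $C\delta^2+C_\delta/k$, where $C_\delta$ also depends on $\delta$.

These step-size hypotheses are weaker than those of DAS. Also, $W((N_m-1)/e)<\log N_m$ whenever $N_m\ge2$. So (a) strictly improves the DAS bound, and for small $\delta$ part (b) removes their additional term.

### Finite-time bounds

In Theorems 2–4 we take $\alpha_k=1/(k+1)$, so $\pi_K$ is the empirical average of $a_0,\dots,a_{K-1}$.

For $\theta\in\mathbb R^{A^m}$, let $P_\theta$ be the Glauber kernel, which resamples a uniformly chosen coordinate from its conditional law under $\sigma(\theta)$. Let
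$$\Theta_K^m=\{(G\pi)^m/\tau_k:\ \pi\in\Pi,\ k\le K\}.$$

The **barrier height** $\Gamma\in[0,2B]$ is the least nonnegative number with the following property. For every team $m$, every $q=(G\pi)^m$ with $\pi\in\Pi$, and all $x,y\in A^m$, some path of unilateral changes joins $x$ to $y$ and satisfies $q\ge\min\{q(x),q(y)\}-\Gamma$ throughout. This is the Holley–Stroock critical height, maximized over teams and beliefs.

For a horizon $K$, let $(R,S)$ be either of the pairs
$$(2t,\ 4t^2)\qquad\text{or}\qquad\big(4nN^3e^{\Gamma/\tau_K},\ 16nN^4e^{\Gamma/\tau_K}\big).\tag{2}$$
Here $t\ge1$ is any integer such that any two rows of $P_\theta^t$ are within total variation distance $1/2$, for all $m$ and all $\theta\in\Theta^m_K$.

Put $(p_k,\beta_k)=(1,0)$ for Team-FP and $(p_k,\beta_k)=(\delta_k,n\delta_k)$ for Independent Team-FP. Finally, set
$$\bar\tau_K=\frac1K\sum_{k<K}\tau_k,\qquad J_K=1+\frac B{\tau_K}+\sum_{k=1}^K\frac B{k\tau_k},\qquad \varepsilon_K=\frac1K\Big(\frac{TSJ_K}{p_K}+R\sum_{k<K}\beta_k\Big).$$

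**Theorem 2.** For both dynamics and every $K\ge1$,
$$\mathbb E\,\mathrm{TNG}(\pi_K)\le\bar\tau_K\log|A|+20\,TB\,\varepsilon_K .$$
For $\omega\in(0,1)$, with probability at least $1-\omega$, $\mathrm{TNG}(\pi_K)$ exceeds the right side by at most $TB(R/p_K)\sqrt{2\log(1/\omega)/K}$.

For example, Team-FP at constant temperature satisfies
$$\mathbb E\,\mathrm{TNG}(\pi_K)\le\tau\log|A|+\frac{80\,T^2B\,t^2\,\big(1+2B\log(eK)/\tau\big)}{K}.$$
The error term has no explicit dependence on the number of joint actions, which can be exponential in the team size. If $\Gamma=0$, Team-FP with $\tau_k=(k+1)^{-1/2}$ satisfies $\mathbb E\,\mathrm{TNG}(\pi_K)=O(K^{-1/2})$.

### Exact equilibrium

For Team-FP put $d=0$. For Independent Team-FP fix $d\in[\frac12,1)$ and take $\delta_k=(k+2)^{-d}$.

**Theorem 3.** Suppose $\tau_k\to0$ and
$$\liminf_k\ \tau_k\log k>\frac{\Gamma}{1-d}.$$
Then $\mathrm{TNG}(\pi_k)\to0$ almost surely. If also $\bar\tau_k/\tau_k\to1$, then almost surely
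$$\pi_k\to\pi^\circ\qquad\text{and}\qquad \mathrm{TNG}(\pi_k)/\tau_k\to D(\pi^\circ).$$

All conclusions hold for $\tau_k=c/\log(k+2)$ with $c>\Gamma/(1-d)$. They also hold for $\tau_k=(\log(k+2))^{-1/2}$, which requires no knowledge of the game.

**Theorem 4.** Fix $\gamma>0$ and either dynamics. The games below have fixed action sets, $\Gamma=\gamma$ and $B=2\gamma$.

**(a)** There is a ZSPTG such that, for $\tau_k=c/\log(k+2)$ with $0<c<\Gamma/(1-d)$, we have $\mathrm{TNG}(\pi_k)\to\gamma$ with positive probability.

**(b)** For each $K$ there are a ZSPTG and an initial profile such that all deterministic schedules $(\tau_k),(\delta_k)$, monotone or not, give
$$\mathbb E\,\mathrm{TNG}(\pi_K)\ge\frac{\gamma}{6\log_2(2K)}.$$

Theorem 2 gives a matching $O(\gamma/\log K)$ bound, uniformly over these games. So the worst-case rate under the best schedule is $\Theta(1/\log K)$.

**Method and credit.** We use the Poisson-equation approach to Markovian noise (Benveniste, Métivier and Priouret 1990) and the log-sum-exp potential of regret analysis. The standard noise estimates cost $R^2$, which would require $c>2\Gamma$ for Team-FP. Lemmas 6 and 7 reduce the cost to one power of $R$, which yields the sharp threshold. Lemma 6 uses relative perturbation bounds in the spirit of O'Cinneide (1993). The relative-entropy Lyapunov function in Section 7 and the uniqueness of $\pi^\tau$ appear in Leonardos, Piliouras and Spendlove (2021).

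## 3. The regularized game

Let $L_\tau(\pi)=\tau\sum_m\log\sum_a\exp((G\pi)^m(a)/\tau)$. Direct substitution gives
$$L_\tau(\pi)=\langle x,G\pi\rangle+\tau H(x)+\tau\,\mathrm{KL}(x\|\mathrm{br}_\tau(\pi))\qquad(x,\pi\in\Pi).\tag{3}$$
Thus $L_\tau(\pi)=\max_x\{\langle x,G\pi\rangle+\tau H(x)\}$. It is nondecreasing in $\tau$ and at least $\mathrm{TNG}(\pi)$.

**Lemma 5.**

1. The map $\mathrm{br}_\tau$ has a unique fixed point $\pi^\tau$, and
$$\mathrm{KL}(\pi\|\pi^\tau)\le\mathrm{KL}(\pi\|\mathrm{br}_\tau(\pi))=L_\tau(\pi)/\tau-H(\pi).$$
2. We have $\mathrm{TNG}(\pi)/\tau=\mathrm{KL}(\pi\|\mathrm{br}_\tau(\pi))+H(\pi)-H_\infty(\mathrm{br}_\tau(\pi))$. In particular, $\mathrm{TNG}(\pi^\tau)=\tau D(\pi^\tau)$.
3. There is a unique maximum-entropy TNE $\pi^\circ$, and $\pi^\tau\to\pi^\circ$ as $\tau\to0$.
4. We have $\max_\Pi D=\sum_mW((N_m-1)/e)$, attained at a point of full support.

*Proof.* (1) Brouwer's theorem gives a fixed point $\pi^\tau$. The stated equality is (3) with $x=\pi$, and it implies $L_\tau(\pi^\tau)=\tau H(\pi^\tau)$. By (3) and (1),
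$$\begin{aligned}L_\tau(\pi)-\tau H(\pi)&\ge\langle\pi^\tau,G\pi\rangle+\tau H(\pi^\tau)-\tau H(\pi)\\&=L_\tau(\pi^\tau)-\langle\pi,G\pi^\tau\rangle-\tau H(\pi)=\tau\,\mathrm{KL}(\pi\|\pi^\tau).\end{aligned}$$
Taking $\pi$ to be another fixed point proves uniqueness.

(2) The definition of softmax gives $\mathrm{TNG}(\pi)=L_\tau(\pi)-\tau H_\infty(\mathrm{br}_\tau(\pi))$. Now apply part 1.

(3) By part 2, every limit point of $\pi^\tau$ as $\tau\to0$ is a TNE. Since TNG is continuous, convex and nonnegative, the set of TNE is compact and convex. The strictly concave function $H$ has a unique maximizer $\pi^\circ$ on it. Moreover,
$$\tau H(\pi^\tau)=L_\tau(\pi^\tau)\ge-\langle\pi^\tau,G\pi^\circ\rangle+\tau H(\pi^\circ)\ge\tau H(\pi^\circ).$$
Hence every limit point equals $\pi^\circ$.

(4) It suffices to treat one team with $N_m\ge2$. Point masses have $D=0$. If the largest probability is $s<1$, entropy is maximized by spreading the remaining mass uniformly. With $z=\log\frac{s(N_m-1)}{1-s}\ge0$, this gives
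$$D=(1-s)z=\frac{z(N_m-1)}{e^z+N_m-1}.$$
The maximum occurs where $(z-1)e^z=N_m-1$, and its value is $z-1=W((N_m-1)/e)$. ∎

## 4. The Poisson equation

Fix a team and write $X=A^m$. The case $|X|=1$ is trivial, so assume $|X|\ge2$. The kernel $P_\theta$ is irreducible and aperiodic, with stationary law $\sigma(\theta)$.

The derivative of $\log\sigma(\theta)(x)$ in direction $v$ is $v(x)-\langle\sigma(\theta),v\rangle$. Its absolute value is at most $2\|v\|_\infty$, and its mean absolute value under $\sigma(\theta)$ is at most $\|v\|_\infty$. The same holds for the conditional laws that define $P_\theta$. With $\eta=\|\theta-\theta'\|_\infty$, we get:

- **(P1)** $\sigma(\theta)$ and $\sigma(\theta')$ differ by at most $\eta$ in $\ell_1$. So do corresponding rows of $P_\theta$ and $P_{\theta'}$.
- **(P2)** The logarithms of corresponding positive entries of these vectors and kernels differ by at most $2\eta$.

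Write $\operatorname{osc}f=\max f-\min f$, and fix $o\in X$. Let $Z_\theta f$ be the unique solution $u$ of
$$(I-P_\theta)u=f-\langle\sigma(\theta),f\rangle,\qquad u(o)=0.$$
The map $Z_\theta$ is linear and annihilates constants. Any function vanishing at $o$ has sup norm at most its oscillation.

We use two classical facts about an irreducible finite chain with kernel $P$, stationary law $\nu$ and mean hitting times $h(x,b)$, where $h(b,b)=0$.

- **(F1)** For $z\ne b$, the probability of reaching $b$ from $z$ before returning to $z$ is $1/(\nu(z)c(z,b))$. Here $c(z,b)=h(z,b)+h(b,z)$ is the commute time, which satisfies the triangle inequality. (Aldous and Fill, *Reversible Markov Chains and Random Walks on Graphs*, Chapter 2.)
- **(F2)** Weight a rooted spanning forest, with edges directed toward the roots, by the product of its transition probabilities. For $x\neq b$, $h(x,b)$ is a ratio. The numerator is the total weight of two-tree forests in which one tree is rooted at $b$ and the other contains $x$. The denominator is the total weight of spanning trees rooted at $b$. (Freidlin and Wentzell, *Random Perturbations of Dynamical Systems*, Chapter 6, §3; Pitman and Tang, *Bernoulli*, 2018.)

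**Lemma 6.** For either pair in (2), all $\theta,\theta'\in\Theta_K^m$ and all $f$,
$$\operatorname{osc}Z_\theta f\le R\operatorname{osc}f,\qquad \operatorname{osc}(Z_\theta f-Z_{\theta'}f)\le S\,\|\theta-\theta'\|_\infty\operatorname{osc}f .$$

*Proof. First pair.* Up to a constant, $Z_\theta f=\sum_{j\ge0}(P_\theta^jf-\langle\sigma(\theta),f\rangle)$. Since $\operatorname{osc}P^j_\theta f\le2^{-\lfloor j/t\rfloor}\operatorname{osc}f$, the first bound holds with $R=2t$.

Put $u=Z_\theta f$ and $u'=Z_{\theta'}f$. Then $(I-P_{\theta'})(u'-u)$ equals $(P_{\theta'}-P_\theta)u$ plus a constant. Hence $u'-u=Z_{\theta'}(P_{\theta'}-P_\theta)u$. By (P1), its oscillation is at most $R\eta\operatorname{osc}u\le R^2\eta\operatorname{osc}f$.

*Second pair.* Let $\nu=\sigma(\theta)$ and $w_\theta(x,b)=\nu(b)h(x,b)$. The mean return time to $b$ is $1/\nu(b)$, so
$$(I-P_\theta)h(\cdot,b)=1-\mathbf 1_{\{b\}}/\nu(b).$$
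Therefore, up to an additive constant,
$$Z_\theta f(x)=-\sum_bw_\theta(x,b)f(b).\tag{4}$$

By (F1), the expected number of visits to $z\neq b$ before hitting $b$ is at most $\nu(z)c(z,b)$, from any starting point. Thus
$$\sum_bw_\theta(x,b)\le\sum_{z,b}\nu(z)\nu(b)c(z,b).$$

Suppose $y,y'$ differ only in coordinate $i$. Let $y^*$ maximize $\nu$ among the points agreeing with them outside coordinate $i$. Both $P_\theta(y,y^*)$ and $P_\theta(y',y^*)$ are at least $1/(nN)$. By (F1),
$$c(y,y')\le c(y,y^*)+c(y',y^*)\le\frac{nN}{\nu(y)}+\frac{nN}{\nu(y')}.$$
Sum this along a self-avoiding path supplied by the definition of $\Gamma$. This gives
$$c(z,b)\le\frac{2nN^2e^{\Gamma/\tau_K}}{\min\{\nu(z),\nu(b)\}}.$$
Since $\sum_{z,b}\max\{\nu(z),\nu(b)\}\le2N$, we obtain
$$\sum_bw_\theta(x,b)\le4nN^3e^{\Gamma/\tau_K}=R.\tag{5}$$
Shift $f$ to take values in $[0,\operatorname{osc}f]$. Then (4) and (5) prove the first bound.

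By (F2), for $x\ne b$, $h(x,b)$ is a ratio of polynomials in the transition probabilities. They have nonnegative coefficients and degrees $|X|-2$ and $|X|-1$. So (P2) gives
$$|\log w_\theta(x,b)-\log w_{\theta'}(x,b)|\le4N\eta .$$
Positive numbers satisfy $|s-s'|\le\frac12(s+s')|\log s-\log s'|$. With (5), this yields
$$\sum_b|w_\theta(x,b)-w_{\theta'}(x,b)|\le4NR\eta=S\eta .$$
Shift $f$ so that $\|f\|_\infty=\frac12\operatorname{osc}f$, and apply (4). ∎

## 5. Averaging along the actual play

Let $\mathcal F_k$ be the history before stage $k$. Put $\theta_k=G\pi_k/\tau_k$ and $\mu_k=\sigma(\theta_k)$. In this section we fix a team $m$ and omit its superscript.

### A one-step identity

This subsection holds for arbitrary step sizes. Let $\lambda_k=1$ for Team-FP and $\lambda_k=n_m\delta_k$ for Independent Team-FP. Then $\lambda_k$ is nonincreasing and $\lambda_k\ge p_k$.

For $k\le K$ and an $\mathcal F_k$-measurable function $f_k$ with $\|f_k\|_\infty\le1$, put $u_k=Z_{\theta_k}f_k/\lambda_k$. By Lemma 6,
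$$\|u_k\|_\infty\le\operatorname{osc}u_k\le U:=2R/p_K .$$
We claim that
$$\mathbb E[u_k(a_k)\mid\mathcal F_k]-u_k(a_{k-1})=\langle f_k,\mu_k\rangle-f_k(a_{k-1})+b_k,\qquad|b_k|\le3R\beta_k.\tag{6}$$

For Team-FP this is the Poisson equation, with $b_k=0$.

For Independent Team-FP, the probability that exactly one agent revises is within $n_m(n_m-1)\delta_k^2$ of $\lambda_k$. Given that event, the kernel is $P_{\theta_k}$. The probability that at least two agents revise is at most $\frac12n_m(n_m-1)\delta_k^2$. Hence
$$|b_k|\le\tfrac32(n_m-1)\delta_k\operatorname{osc}Z_{\theta_k}f_k\le3R\beta_k .$$

Set $\xi_k=u_k(a_k)-\mathbb E[u_k(a_k)\mid\mathcal F_k]$ and $g_k=u_k-f_k$. Rearranging (6) gives
$$\langle f_k,a_k-\mu_k\rangle=\xi_k+g_k(a_{k-1})-g_k(a_k)+b_k.\tag{7}$$

### Summing the identity

Now let $\alpha_k=1/(k+1)$. For every team,
$$\|\theta_{k+1}-\theta_k\|_\infty\le\eta_k:=\frac{2B}{(k+1)\tau_{k+1}}+B\Big(\frac1{\tau_{k+1}}-\frac1{\tau_k}\Big),\qquad\sum_{k<K}\eta_k\le2J_K .$$
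Call a sequence $(f_k)$ *slow* if $f_k$ is $\mathcal F_k$-measurable, $\|f_k\|_\infty\le1$ and $\|f_{k+1}-f_k\|_\infty\le T\eta_k$.

**Lemma 7.** For a slow sequence, put $Y_K=\frac1K\sum_{k<K}\langle f_k,a_k-\mu_k\rangle$ and $M_K=\sum_{k<K}\xi_k$. Then
$$|Y_K-M_K/K|\le18\,\varepsilon_K,\qquad\mathbb E(M_K/K)^2\le8\varepsilon_K+44\varepsilon_K^2 .$$

*Proof.* Put $Q=TSJ_K/p_K$. Since $1\le R\le S$, we have $U\le2Q$. Lemma 6 gives
$$\|u_{k+1}-u_k\|_\infty\le\frac{2S\eta_k+2RT\eta_k}{p_K}+2R\Big(\frac1{\lambda_{k+1}}-\frac1{\lambda_k}\Big).$$
Consequently
$$\sum_{k<K}\|u_{k+1}-u_k\|_\infty\le10Q,\qquad\sum_{k<K}\|g_{k+1}-g_k\|_\infty\le12Q .$$
The terms involving $g_k$ in (7) sum to
$$g_0(a_{-1})-g_K(a_{K-1})+\sum_{k<K}(g_{k+1}-g_k)(a_k).$$
This has absolute value at most $2(U+1)+12Q\le18Q$. Adding the bound on $\sum|b_k|$ proves the first claim.

For the second claim, bound the conditional variance by the second moment about $u_k(a_{k-1})$. Expanding the square and using (6),
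$$\begin{aligned}\mathbb E[\xi_k^2\mid\mathcal F_k]&\le\mathbb E\big[(u_k(a_k)-u_k(a_{k-1}))^2\mid\mathcal F_k\big]\\&\le\mathbb E[u_k(a_k)^2\mid\mathcal F_k]-u_k(a_{k-1})^2+2U(2+3R\beta_k).\end{aligned}$$
Take expectations and sum. The squares telescope, up to errors $\|u_{k+1}^2-u_k^2\|_\infty\le2U\|u_{k+1}-u_k\|_\infty$. By orthogonality of martingale differences,
$$\mathbb EM_K^2\le U\Big(U+20Q+4K+6R\sum_{k<K}\beta_k\Big)\le2K\varepsilon_K\,(4K+22K\varepsilon_K).\qquad∎$$

## 6. Proofs of Theorems 2 and 3

### A pathwise inequality

Write $L_k=L_{\tau_k}(\pi_k)$. Hoeffding's lemma states that $\log\mathbb Ee^v\le\mathbb Ev+(\operatorname{osc}v)^2/8$. Apply it under $\mu_k^m$ to $v=\alpha_k(G(a_k-\pi_k))^m/\tau_k$, whose oscillation is at most $4B\alpha_k/\tau_k$. Summing over teams gives
$$L_{k+1}\le L_{\tau_k}(\pi_{k+1})\le L_k+\alpha_k\langle\mu_k,G(a_k-\pi_k)\rangle+2TB^2\alpha_k^2/\tau_k .$$
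By (3) and (1),
$$\langle\mu_k,G\pi_k\rangle=L_k-\tau_kH(\mu_k),\qquad\langle\mu_k,Ga_k\rangle=-\langle G\mu_k,a_k-\mu_k\rangle .$$

The sequence $f_k^m=-(G\mu_k)^m/B$ is slow. Indeed, changing one opposing team at a time and using (P1) gives
$$\|f^m_{k+1}-f^m_k\|_\infty\le\sum_{\ell\ne m}\|\mu_{k+1}^\ell-\mu_k^\ell\|_1\le T\eta_k .$$
Let $Y_K^m$ and $M_K^m$ be the corresponding quantities of Lemma 7. Multiply the recursion for $L_k$ by $k+1$ and telescope:
$$\mathrm{TNG}(\pi_K)\le L_K\le\frac1K\sum_{k<K}\tau_kH(\mu_k)+B\sum_mY_K^m+\frac{2TBJ_K}K.\tag{8}$$

### Proof of Theorem 2

We have $H\le\log|A|$ and $J_K/K\le\varepsilon_K$. So (8) and Lemma 7 give
$$\mathrm{TNG}(\pi_K)\le\bar\tau_K\log|A|+20TB\varepsilon_K+\frac BK\sum_mM_K^m .$$
The martingale $\sum_mM^m_K$ has mean zero, which proves the bound in expectation.

Given the past, each of its increments lies in an interval of length $TU$. By the Azuma–Hoeffding inequality, it exceeds $TU\sqrt{K\log(1/\omega)/2}$ with probability at most $\omega$. Substitute $U=2R/p_K$. ∎

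### Proof of Theorem 3

Choose $c$ with $\Gamma/(1-d)<c<\liminf\tau_k\log k$. For large $K$ we have $1/\tau_K\le(\log K)/c$. Hence $J_K=O(\log^2K)$, and the second pair in (2) satisfies $R,S=O(K^{\Gamma/c})$.

The first term of $\varepsilon_K$ is $O(K^{\Gamma/c+d-1}\log^2K)$. The second term is zero for Team-FP. For Independent Team-FP it is $O(K^{\Gamma/c-d})$, and $-d\le d-1$. Thus $\varepsilon_K=O(K^{-s})$ for some $s>0$.

By Lemma 7, every slow sequence has $\mathbb EY_K^2=O(K^{-s})$. Choose an integer $r\ge2/s$ and put $K_j=j^r$. Then $\sum_j\mathbb E(Y_{K_j}\log K_j)^2<\infty$, so $Y_{K_j}\log K_j\to0$ almost surely.

Since $Y_K$ averages terms bounded by $2$, we have $|Y_K-Y_{K_j}|=O(1/j)$ for $K_j\le K<K_{j+1}$. In this range $\log K=O(\log j)$. Therefore
$$Y_K=o(1/\log K)=o(\tau_K)\quad\text{a.s.}\tag{9}$$
Now (8) gives $\mathrm{TNG}(\pi_K)\le\bar\tau_K\log|A|+o(\tau_K)\to0$ almost surely.

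Suppose also that $\bar\tau_K/\tau_K\to1$, and put $\bar\mu_K=\frac1K\sum_{k<K}\mu_k$. The indicator of a fixed joint action is a slow sequence, so (9) shows that $\pi_K-\bar\mu_K\to0$ almost surely. Since $\tau_k\ge\tau_K$ for $k<K$ and $H$ is concave,
$$\frac1K\sum_{k<K}\tau_kH(\mu_k)\le\tau_KH(\bar\mu_K)+(\bar\tau_K-\tau_K)\log|A| .$$
Combining this with (8), (9) and Lemma 5(1), we get almost surely
$$\mathrm{KL}(\pi_K\|\pi^{\tau_K})\le\mathrm{KL}(\pi_K\|\mu_K)\le H(\bar\mu_K)-H(\pi_K)+o(1).$$
The right side tends to zero because $H$ is uniformly continuous.

Pinsker's inequality and Lemma 5(3) now give $\pi_K\to\pi^\circ$ and $\mu_K\to\pi^\circ$. Finally, Lemma 5(2) gives $\mathrm{TNG}(\pi_K)/\tau_K\to D(\pi^\circ)$. ∎

## 7. Proof of Theorem 1

### A Lyapunov function with decay rate greater than one

Write $\pi^*=\pi^\tau$. On the whole space $\bigoplus_m\mathbb R^{A^m}$, define the smooth nonnegative functions
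$$\Phi(z)=\mathrm{KL}(\pi^*\|\sigma(Gz/\tau)),\qquad\Psi(z)=\|z-\pi^*\|^2+8\Phi(z).$$

Let $\pi\in\Pi$ and $\mu=\mathrm{br}_\tau(\pi)$. Then $\langle\nabla\Phi(\pi),v\rangle=\langle\mu-\pi^*,Gv\rangle/\tau$. By (1), $\langle\mu-\pi^*,G(\mu-\pi^*)\rangle=0$. Therefore
$$\begin{aligned}\langle\nabla\Phi(\pi),\mu-\pi\rangle&=-\langle\mu-\pi^*,G(\pi-\pi^*)\rangle/\tau\\&=-\langle\mu-\pi^*,\log\mu-\log\pi^*\rangle\\&=-\Phi(\pi)-\mathrm{KL}(\mu\|\pi^*)\le-\Phi(\pi)-\tfrac12\|\mu-\pi^*\|^2 .\end{aligned}$$
Also,
$$2\langle\pi-\pi^*,\mu-\pi\rangle\le-\tfrac32\|\pi-\pi^*\|^2+2\|\mu-\pi^*\|^2 .$$

Every entry of $\mu$ is at least $s_0=e^{-2B/\tau}/N$. Bounding relative entropy by the $\chi^2$ divergence gives $\|\mu-\pi^*\|^2\ge s_0\Phi(\pi)$. With $\kappa=s_0/8$, these estimates combine to
$$\langle\nabla\Psi(\pi),\mu-\pi\rangle\le-(1+2\kappa)\Psi(\pi).\tag{10}$$
Since $\pi^*$ is a global minimizer of $\Psi$, we also have $\|\nabla\Psi(\pi)\|\le C\|\pi-\pi^*\|\le C\sqrt{\Psi(\pi)}$ on $\Pi$.

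### Removing the Markovian noise

At constant temperature, $R$ and $S$ do not depend on the horizon. Apply (7) to the indicator of every joint action of every team, and stack the results into vectors:
$$a_k-\mu_k=\xi_k+g_k(a_{k-1})-g_k(a_k)+b_k .$$
Here $\xi_k$ is a bounded martingale difference and $g_k$ is uniformly bounded. We have $\|b_k\|\le C\beta$, where $\beta=0$ for Team-FP and $\beta=n\delta$ otherwise. Since $\|\theta_{k+1}-\theta_k\|_\infty\le2B\alpha_k/\tau$, Lemma 6 gives $g_{k+1}-g_k=O(\alpha_k)$. In this section, constants in $O(\cdot)$ are deterministic and may depend on $\delta$.

Put $z_k=\pi_k+\alpha_kg_k(a_{k-1})$ and $e_k=\alpha_k^2+\alpha_k-\alpha_{k+1}$. Then $\sum e_k<\infty$, $z_k-\pi_k=O(\alpha_k)$, and
$$z_{k+1}=z_k+\alpha_k(\mu_k-\pi_k+\xi_k+b_k)+O(e_k).$$
The gradient bound gives $\langle\nabla\Psi(\pi_k),b_k\rangle\le\kappa\Psi(\pi_k)+C_1\beta^2$, with $C_1$ independent of $\delta$. The points $z_k$ stay in a bounded set, so Taylor's theorem and (10) yield
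$$\Psi(z_{k+1})\le\big(1-(1+\kappa)\alpha_k\big)\Psi(z_k)+C_1\beta^2\alpha_k+\zeta_k,\tag{11}$$
where $\zeta_k=\alpha_k\langle\nabla\Psi(\pi_k),\xi_k\rangle+C_2e_k$ and $C_2$ may depend on $\delta$.

### Parts (a) and (b)

The series $\sum\zeta_k$ converges almost surely, since its martingale part is bounded in $L^2$. Put $x_k=\Psi(z_k)+\sum_{j\ge k}\zeta_j$. By (11),
$$x_{k+1}\le\big(1-(1+\kappa)\alpha_k\big)x_k+\alpha_k\big(C_1\beta^2+o(1)\big).$$
Since $\alpha_k\to0$ and $\sum\alpha_k=\infty$, we get $\limsup x_k\le C_1\beta^2$. Hence
$$\limsup_k\|\pi_k-\pi^*\|^2\le C_1\beta^2\quad\text{a.s.}$$
TNG is Lipschitz, so Lemma 5(2) and 5(4) give all the almost-sure claims.

For the law $\nu_k$ of $a_k$ under Team-FP, note that the joint transition kernel at stage $k$ converges almost surely to $P_*=\bigotimes_mP_{(G\pi^*)^m/\tau}$. Bounded convergence gives $\nu_k-\nu_{k-1}P_*\to0$. Thus $\nu_{k+j}-\nu_kP_*^j\to0$ for each fixed $j$. The kernel $P_*$ is irreducible and aperiodic, so letting $j\to\infty$ shows that $\nu_k\to\bigotimes_m(\pi^*)^m$.

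For equality in (a), let $x$ be the full-support maximizer in Lemma 5(4). Take
$$\phi^{m\ell}(a^m,a^\ell)=\frac{\tau\log x^m(a^m)-\tau\log x^\ell(a^\ell)}{T-1},$$
and give each agent its team's potential as payoff. This is a ZSPTG with $\mathrm{br}_\tau\equiv x$, so $\pi^\tau=x$.

### Part (c)

Put $y_k=\mathbb E\Psi(z_k)-C_1\beta^2/(1+\kappa)$. Taking expectations in (11) gives
$$y_{k+1}\le\frac{k-\kappa}{k+1}\,y_k+\frac{2C_2}{(k+1)^2}.$$
By induction, $y_k\le\max\{y_1,2C_2/\kappa\}/k$ for $k\ge1$. Since $\|\pi_k-\pi^*\|^2\le2\Psi(z_k)+O(k^{-2})$, both upper bounds follow.

If all payoffs vanish and each team has one agent, Team-FP plays i.i.d. uniform actions. Then $\mathbb E\|\pi_k-\pi^*\|^2=\sum_m(1-1/N_m)/k$, so the order is optimal. ∎

## 8. Proof of Theorem 4

We use a two-well landscape of the kind familiar from simulated annealing. Team 1 has two agents with actions $\{0,1\}$, and team 2 has one agent with one action. For $\Delta\in(0,1]$, let $\phi^1=-\phi^2=q$, where
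$$q(00)=\gamma,\qquad q(01)=q(10)=0,\qquad q(11)=\gamma(1+\Delta).$$
Each agent's payoff is its team's potential. Then $\Gamma=\gamma$, $|q|\le2\gamma$, and
$$\mathrm{TNG}(\pi)\ge\gamma\Delta\,\big(1-\pi^1(11)\big).\tag{12}$$
A revising agent fails to copy its partner's last action with probability
$$r_k=\frac1{1+e^{\gamma/\tau_k}}\ \text{ if that action is }0,\qquad r_k'=\frac1{1+e^{\gamma(1+\Delta)/\tau_k}}\ \text{ if it is }1 .$$

**(a)** Take $\Delta=1$. From any initial profile, team 1 is at $00$ after two stages with positive probability. Its probability of leaving $00$ at stage $k$ is less than $1$ and at most $2(k+2)^{-d-\gamma/c}$. This is summable when $c<\gamma/(1-d)$. So with positive probability the team stays at $00$ forever, and then $\mathrm{TNG}(\pi_k)\to\gamma$.

**(b)** Take $\Delta=1/\log_2(2K)$ and start at $00$. Let $s_k$ be the expected fraction of team 1 playing action $1$ at stage $k$. Each member revises with probability $\rho_k$, equal to $1/2$ for Team-FP and $\delta_k$ for Independent Team-FP. By linearity of expectation,
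$$s_k=s_{k-1}+\rho_k\big[r_k(1-s_{k-1})-r_k's_{k-1}\big].$$
Equivalently,
$$s_k-\tfrac23=\big(1-\rho_k(r_k+r_k')\big)\big(s_{k-1}-\tfrac23\big)+\tfrac13\rho_k(r_k-2r_k'),$$
and the first factor on the right lies in $[0,1]$.

We have $r_k'\ge e^{-\gamma\Delta/\tau_k}r_k$. So $r_k>2r_k'$ forces $e^{\gamma\Delta/\tau_k}>2$, and then
$$r_k\le e^{-\gamma/\tau_k}<2^{-1/\Delta}=\frac1{2K}.$$
Thus $(s_k-\frac23)^+$ increases by at most $1/(6K)$ per stage. Since $s_{-1}=0$, we get $\Pr(a_k^1=11)\le s_k\le\frac56$ for all $k<K$. By (12),
$$\mathbb E\,\mathrm{TNG}(\pi_K)\ge\frac{\gamma\Delta}6=\frac{\gamma}{6\log_2(2K)}.\qquad∎$$

## 9. Scope

Theorem 1 and the constant-parameter case of Theorem 2 concern the DAS algorithm unchanged. Theorem 3 changes only its parameter schedules, and Theorem 1(a) shows that a fixed temperature cannot give exact convergence in general.

The optimality statements are worst-case statements, so particular games may tolerate faster cooling. The boundary case $c=\Gamma/(1-d)$ and the Markov-game extension proposed by DAS are not treated here.
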